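# A PSEUDO-GOLDSTONE HIGGS PROTECTED TO ARBITRARY ORDER, WITHOUT MASS PARAMETERS OR FLAT DIRECTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct supersymmetric SU(6) theories in which the pseudo-Goldstone Higgs doublets are protected to any prescribed order in the inverse Planck mass. The Higgs sector is a $35+6+\bar 6$ and three singlets, coupled to a hidden SU($n$) with two flavors. Every operator allowed by a discrete symmetry is included, yet the supersymmetric doublet mass is only of order $M_G(M_G/M_{Pl})^{3n-2}$. The GUT scale is generated dynamically, and all other Higgs fields are superheavy. For $n=7$ we give a matter sector in which the same symmetry has no gauge anomalies and produces a fermion mass hierarchy.

&nbsp;

Randall and Csáki [1] asked for a solution of the doublet-triplet splitting problem that survives every Planck suppressed operator consistent with gauge and discrete symmetries. With Berezhiani [2] they obtained SU(6) models that reach the necessary fourth order in $M_G/M_{Pl}$. The model of Ref. [1] takes the GUT scale as an input, and it fixes one GUT scale VEV with the soft terms, so that a singlet is as light as the superpartners. Later work raised the order of protection by introducing a Fayet-Iliopoulos term or a second, unrelated dynamical scale.

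We show that none of these ingredients is needed. We first review the existing models and prove a bound that explains why weakly coupled ones are hard to improve. We then present a model that evades the bound, derive its vacuum, spectrum and doublet mass, and add quarks and leptons.

## 1. Introduction: How Much Protection Is Needed?

Let $M_{Pl}=2.4\times10^{18}$ GeV. We say that a model is protected to order $p$ if, with unbroken supersymmetry and all allowed operators present with coefficients of order one, the doublet mass is

$$\mu\sim M_G\,\epsilon^{\,p},\qquad \epsilon=M_G/M_{Pl}.\tag{1}$$

Here $M_G$ stands for the VEVs in the Higgs sector. A weak scale $\mu$ requires $\epsilon^p\lesssim10^{-13}$.

For $\epsilon=10^{-3}$ this is roughly the condition $p=4$ of Ref. [1]. With the reduced Planck mass, however, $\epsilon\simeq10^{-2}$ and one needs $p\ge7$. If ratios of VEVs to $M_{Pl}$ are also to explain fermion masses, some VEVs approach $0.1M_{Pl}$ and one needs $p\gtrsim13$. It is therefore useful to be able to raise $p$ without enlarging the Higgs sector.

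One cannot simply forbid $\mu$ with a symmetry that remains unbroken below $M_G$. In a four dimensional GUT with a simple gauge group and the MSSM spectrum, this is excluded by the no-go theorems of Ref. [3]. The symmetry must be broken at $M_G$, and its breaking must reach the doublets only at high order.

## 2. Review of Proposed Solutions

We adopt the criteria of Ref. [1] and add a fourth:

1. Only gauge and discrete symmetries are imposed, and all allowed operators are present.
2. The Higgs sector contains no very small coupling and no flat direction other than that of the doublets.
3. The only light charged Higgs fields are the two doublets.
4. No mass other than $M_{Pl}$ appears in the Lagrangian, and no Higgs singlet is light.

Models based on product groups [4] or on chains of Higgs multiplets [5] address some of these points with larger charged sectors. We concentrate on the pseudo-Goldstone mechanism [6].

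An adjoint $\Sigma$ and a pair $H,\bar H$ of SU(6) acquire the VEVs

$$\Sigma=VT,\qquad T={\rm diag}(1,1,1,1,-2,-2),\qquad H=\bar H=Ue_1 .\tag{2}$$

If the superpotential never contracts $\Sigma$ with $H$ or $\bar H$, it is invariant under separate SU(6) rotations of the two sectors. There are then 16 Goldstone multiplets from $\Sigma$ and 11 from $H,\bar H$. The gauge fields absorb $35-12=23$ of them, and the remaining four are the Higgs doublets.

The doublets measure the relative orientation of the two VEVs. In terms of the doublet components of $H$ and $\Sigma$, the gauge invariant angle is $\theta=h_H/U-h_\Sigma/3V$, and likewise for $\bar\theta$. On the vacuum manifold $\bar H\Sigma H=U^2V(1-3\theta\bar\theta+\dots)$. The canonically normalized doublet has modulus $3UV|\theta|/\sqrt{U^2+9V^2}$, where we take $U,V>0$. A small mixing term $P\,\bar H\Sigma H$ therefore gives

$$|\mu|=|P|\,\frac{U^2+9V^2}{3V}.\tag{3}$$

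The known ways of keeping $P$ small are the following.

- **Soft terms** [1,2]. The operator $(\bar HH)^k$ is balanced against a soft mass $m$, so that $(U/M_{Pl})^{2k-2}\sim m/M_{Pl}$. The leading mixing term then has $P\sim m/M_{Pl}$ for every $k$, and raising $k$ gains nothing. The radial mode of $\bar HH$ has mass of order $m$.

- **Singlets with vanishing VEVs** [2]. These models are designed for $p=4$. The GUT scale is an input or is attributed to unspecified dynamics.

- **An anomalous U(1)** [7]. Holomorphy removes $H,\bar H$ from the Higgs superpotential to all orders in $1/M_{Pl}$, and a Fayet-Iliopoulos term fixes $U$. This is the strongest protection known. It requires a Green-Schwarz modulus, and one combination of that modulus and $\bar HH$ remains massless in perturbation theory. Nonperturbative terms in the modulus escape the holomorphy argument, and the adjoint mass is an input.

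- **Hidden gauge dynamics** [8]. Cheng generated $U$ and $V$ from a cubic superpotential and a strong gauge group. With one such group he found no symmetry that forbids $\bar H\Sigma H$. With two groups and two $Z_3$ symmetries the scales $U$ and $V$ are unrelated, and he quotes $p=6$. (These $Z_3$'s also allow $\bar H\Sigma H$ times two singlets from the $\Sigma$ sector and one from the $H$ sector, which has $p=3$.)

Refs. [1,2] trace the difficulty to the fact that ratios of allowed terms are invariant. For renormalizable Higgs sectors their observation can be made into a bound, which also covers singlets with vanishing VEVs.

**Proposition.** *Consider $a$ adjoints $\Sigma_i$, a pair $H,\bar H$ and any number of singlets $X$. Let $\Gamma$ be a finite symmetry commuting with SU(6), which may be nonabelian or an R symmetry. Let the superpotential have degree at most three and no term $\bar H\Sigma_iH$. Suppose it has a vacuum $\Sigma_i=v_{0i}T$, $H=\bar H=Ue_1$, $X=X_0$ in which the doublets are the only massless uneaten fields. If the $\Gamma$ images of $X_0$ span $r$ dimensions, then $p\le r+a-1$.*

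*Proof.* Put $\Sigma_i=v_iT$ and $u=\bar HH$, and restrict $X$ to the span. Then $z=(X,v)$ has $N=r+a$ components. The F-term equations have degree at most two in $z$. The variable $u$ occurs only in the singlet equations, linearly and with constant coefficients. Since no singlet is massless, one equation can be used to eliminate $u$, and the others have Jacobian of rank $N$ at the vacuum $z_0$.

The adjoint equations read $K(z)v=0$, where $K$ is symmetric and affine in $z$. Because $K(z_0)v_0=0$, one combination of them is

$$f_1=v_0\cdot[K(z)-K(z_0)]\,v .$$

Write $K(z_0)=m_0-L$, where $L$ is the part coming from the cubic adjoint couplings. The gradient of $f_1$ with respect to $v$ at $z_0$ is $-Lv_0$. The mass matrix of the $(15,1)$ components under SU(4)$\times$SU(2) is $m_0+2L$. It is invertible and sends $v_0$ to $3Lv_0$, so the gradient does not vanish.

We can therefore complete $f_1$ to $N$ equations with independent gradients. Write

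$$f_i(z)=\sum_j\Delta_{ij}(z)\,(z-z_0)_j ,$$

with $\Delta$ affine and its first row linear in $v$. Let $D=\det\Delta$, which is the classical Bezoutian. It has degree at most $N$, and each of its terms contains some $v_i$. At $z_0$ it equals the nonzero Jacobian. It vanishes at every other common zero of the $f_i$, and in particular at every other $\Gamma$ image of $z_0$.

Suppose $\gamma\in\Gamma$ fixes $z_0$. Then it fixes the value of $u$, so $\bar HH$ is invariant. Let $\gamma$ multiply $W$ by $\chi(\gamma)$ and act on the adjoint labels by a matrix $g$, with $gv_0=v_0$. Invertibility of the $(15,1)$ mass matrix gives $(\det g)^2=\chi^a$. The kernel of the $(4,2)$ mass matrix is exactly the line through $v_0$, which gives $(\det g)^2=\chi^{a-1}$. Hence $\chi(\gamma)=1$.

It follows that

$$\sum_{\gamma\in\Gamma}\chi(\gamma)^{-1}\,(uD)\circ\gamma\;\equiv\;u\,\tilde D(z)$$

transforms like $W$ and has $\tilde D(z_0)\neq0$. Extend it to all singlets by a $\Gamma$ invariant projection onto the span. Then replace each $u\,v_{i_1}\cdots v_{i_j}$ by

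$$\bar H\,\Sigma_{(i_1}\cdots\Sigma_{i_j)}H\,\big/\,[1-(-2)^j].$$

The result is an allowed sum of operators of dimension at most $N+2$. Along the doublet direction $H=\bar H=U(e_1\cos\theta+e_5\sin\theta)$ it equals ${\rm const}-U^2\tilde D(z_0)\sin^2\theta$. The doublets thus get a mass at order $p\le N-1$. ∎

In this class of models, each further order of protection costs at least one more Higgs multiplet with a VEV. The next section reaches arbitrary $p$ with $a=1$ and $r=2$, where the bound would allow only $p\le2$.

## 3. A Model

A cubic superpotential has an R symmetry under which every field has charge 1 and $W$ has charge 3. This symmetry forbids all mass terms and all nonrenormalizable terms. A hidden gauge group with one-loop coefficient $b$ leaves a $Z_b$ subgroup free of anomalies and can give VEVs to singlets. This mechanism is due to Yanagida and to Dine and Kehayias [9], who used it for supersymmetry breaking and the $\mu$ term. We use the $Z_b$ to protect the accidental SU(6)$\times$SU(6). What remains is to forbid the one cubic mixing term while obtaining both $U$ and $V$ from the same condensate.

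The gauge group is SU(6)$\times$SU($n$) with $n\ge3$, and the discrete symmetry is

$$Z_b^R\times Z_3,\qquad b=3n-2 .$$

A superfield of charge $R$ is multiplied by $e^{2\pi iR/b}$. The superpotential has $R=3$, gauginos have $R=3/2$, and the fermion in a chiral multiplet has charge $R-3/2$.

| | $\Sigma$ | $H,\bar H$ | $A$ | $B$ | $S$ | $Q_1,\bar Q_1$ | $Q_2,\bar Q_2$ |
|---|---|---|---|---|---|---|---|
| SU(6) | $35$ | $6,\bar6$ | 1 | 1 | 1 | 1 | 1 |
| SU($n$) | 1 | 1 | 1 | 1 | 1 | $n,\bar n$ | $n,\bar n$ |
| $Z_b^R$ | 1 | 1 | 1 | 1 | 1 | 1 | 1 |
| $Z_3$ | 1 | 0 | 1 | 2 | 0 | 1 | 2 |

The $Z_3$ is similar to that of Ref. [10], with a singlet in place of the second adjoint. The mixed anomalies with SU($n$) are $2n\cdot\frac32-4\cdot\frac12=b$ for $Z_b^R$ and $2\cdot1+2\cdot2=6$ for $Z_3$. Both vanish modulo the order of the symmetry, as required [11]. The SU(6) anomalies involve the matter fields and are cancelled in Section 4.

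**Main result.** *Let $\Lambda\ll M_{Pl}$ be the SU($n$) scale, and include all allowed operators with generic coefficients of order one. The theory has a supersymmetric vacuum of the form (2), up to corrections of relative order $(\Lambda/M_{Pl})^b$, with $U,V\sim\Lambda$. One pair of doublets is light, and all other Higgs and hidden fields are eaten or have masses of order $\Lambda$. The doublets are protected to order*

$$p=3n-2 .\tag{4}$$

The derivation uses the Affleck-Dine-Seiberg superpotential [12], holomorphy of the effective superpotential, and the fact that D-terms are solved by complexified gauge transformations [13]. As usual we neglect SU(6) instantons, which are weighted by $e^{-2\pi/\alpha_G}$.

**The superpotential.** The R charge of a chiral operator equals its mass dimension, with $W^\alpha W_\alpha$ counted as three. The only allowed dimensions are therefore

$$d=3,\quad 3+b,\quad 3+2b,\ \dots\tag{5}$$

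The complete list of cubic $Z_3$ invariants is

$$W_0=\frac\lambda3{\rm Tr}\,\Sigma^3+\frac y2A\,{\rm Tr}\,\Sigma^2+\frac13\big(\kappa_AA^3+\kappa_BB^3+\kappa_SS^3\big)+S\big(\alpha\bar HH-\beta AB\big)+\bar Q\,{\sf m}\,Q ,\tag{6}$$

$${\sf m}=\begin{pmatrix}y_1A&y_3S\\ y_4S&y_2B\end{pmatrix}.$$

There are no hidden baryons, since there are fewer flavors than colors. The term $\bar H\Sigma H$ has $Z_3$ charge 1 and is absent. Thus $W_0$ has the SU(6)$\times$SU(6) symmetry. So does the SU($n$) dynamics, because the $Q$'s are SU(6) singlets.

In terms of the mesons ${\cal M}=Q\bar Q$, that dynamics adds [12]

$$W_{ADS}=(n-2)\,G,\qquad G\equiv\big(\Lambda^b/\det{\cal M}\big)^{1/(n-2)} .$$

The meson equations give ${\cal M}=G\,{\sf m}^{-1}$. If this solution is multiplied by $e^{\xi}$, the part of the superpotential quadratic in the matrix $\xi$ is $\frac G2[{\rm Tr}\,\xi^2+({\rm Tr}\,\xi)^2/(n-2)]$, which is nondegenerate. We may therefore eliminate the mesons. The last term of (6) and $W_{ADS}$ are replaced by

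$$nG,\qquad G^n=\Lambda^b\,(y_1y_2AB-y_3y_4S^2).\tag{7}$$

**The vacuum.** For $U\ne0$ the $H$ equation gives $S=0$. Since $T^2=2-T$, the $\Sigma$ equation is solved by

$$V=yA/\lambda .\tag{8}$$

With ${\rm Tr}\,T^2=12$ and ${\rm Tr}\,T^3=-12$, the two $\Sigma$ terms then sum to $2y^3A^3/\lambda^2$. Define $\kappa=\kappa_A+6y^3/\lambda^2$. The $A$, $B$ and $S$ equations are

$$\kappa A^3=\kappa_BB^3=-G,\qquad \alpha U^2=\beta AB .\tag{9}$$

Cubing (7) and using (9), we find

$$G^{\,b}=\frac{(y_1y_2\Lambda^b)^3}{\kappa\,\kappa_B}.\tag{10}$$

Conversely, take any root $G$ of (10) and any $A$ obeying (9). Exactly one of the three cube roots for $B$ then satisfies (7). This gives $3b$ solutions, as expected for a completely broken $Z_b^R\times Z_3$. The D-terms vanish for (2). No relation among the couplings was needed, and $A$, $B$, $U$ and $V$ are all of order $\Lambda$.

**The spectrum.** At fixed $A$, the nonsinglet components $\Sigma^i{}_j$ have mass $yA+\lambda V(T_i+T_j)$. By (8) this equals $3\lambda V$ for the $(15,1)$, $-3\lambda V$ for the $(1,3)$, and zero for the $(4,2)+(\bar4,2)$. The color triplet partners of the doublets lie in the $(15,1)$ and are heavy. The singlet along $T$ has mass $-\lambda V$ and can also be eliminated.

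The remaining neutral variables are $A$, $B$, $S$ and $u=\bar HH$. The variable $u$ appears only in $\alpha Su$. The determinant of their mass matrix is therefore $-\alpha^2$ times that of the $A,B$ block at $S=0$. In the variables $\ln A$ and $\ln B$ this block is

$$G\begin{pmatrix}\frac1n-3&\frac1n\\[2pt] \frac1n&\frac1n-3\end{pmatrix},\tag{11}$$

with eigenvalues $-3G$ and $-(3-2/n)G$. Neither vanishes, and neither becomes small at large $n$.

The massless modes of $W_0+W_{ADS}$ are thus precisely the $16+11$ Goldstone multiplets. After the Higgs mechanism only the doublets remain. In particular there is no light R-axion and no light radial mode.

**The doublet mass.** Now restore the higher operators. By (5), each carries at least one factor $M_{Pl}^{-b}$. This includes operators containing hidden quarks or field strengths.

Treat their coefficients as background chiral fields. The effective superpotential depends holomorphically on them, and it reduces to the one just analyzed when they vanish. Modulo complexified gauge transformations, the mass matrix of all fields other than the doublets is invertible at that point. The implicit function theorem therefore solves the heavy field equations as power series in these coefficients. The solution with vanishing doublets preserves the standard model group. It is a supersymmetric vacuum, since that group forbids terms linear in the doublets.

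At zeroth order the resulting doublet superpotential is constant, by the SU(6)$\times$SU(6) symmetry. Every term in $\mu$ therefore contains a factor $M_{Pl}^{-b}$. The only other scale is $\Lambda$, so

$$\mu=O\big(\Lambda^{b+1}/M_{Pl}^{\,b}\big).\tag{12}$$

Kähler terms such as $H^\dagger\Sigma^\dagger\Sigma H/M_{Pl}^2$ violate the accidental symmetry at much lower order, as do gauge and Yukawa loops. They do not enter the effective superpotential, and they only rescale $\mu$. The R symmetry also forbids holomorphic Kähler terms of degree between 1 and $b-1$, which in supergravity could be moved into $W$.

The order in (12) is attained. The operator $c\,A^{b-1}B\,\bar H\Sigma H/M_{Pl}^b$ has dimension $3+b$ and $Z_3$ charge $b+2=3n$, so it is allowed. By (3) it contributes

$$|\mu|=|c|\,\frac{U^2+9V^2}{3V}\,\frac{|A^{b-1}B|}{M_{Pl}^{\,b}} .\tag{13}$$

This establishes the main result.

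The smallest hidden group, SU(3), already gives $p=7$, a suppression of $10^{-14}$ for $\epsilon=10^{-2}$. Each additional color gives three more orders, with no change in the SU(6) Higgs sector. In terms of the holomorphic hidden gauge coupling $g_h$,

$$\frac{\mu}{M_G}\sim\Big(\frac{\Lambda}{M_{Pl}}\Big)^b=\exp\!\Big(-\frac{8\pi^2}{g_h^2(M_{Pl})}\Big).\tag{14}$$

The doublet mass is thus as small as a single Planck size instanton.

This also shows how the obstruction of Section 2 is avoided. The VEVs solve an equation of high degree, Eq. (10), and the lowest R neutral monomial has degree $b$. With a polynomial superpotential, such an equation would come with light singlets or a tiny coefficient. Here the tiny coefficient is $\Lambda^b$, which arises by dimensional transmutation. It enters $W$ only through the root in (7), so the masses stay of order $\Lambda$.

**The constant in $W$.** The vacuum has $\langle W\rangle=(n-\frac23)G$. In supergravity this must be cancelled down to $m_{3/2}M_{Pl}^2$. That is the usual tuning of the cosmological constant, and it is needed equally in Ref. [1], where $\langle W\rangle\sim M_G^3$.

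A bare constant would violate $Z_b^R$, but the gaugino condensate of a pure SU($b$) theory can take its place. The R anomaly of that theory is $3b$, so the symmetry is preserved. Its condensate has dimension 3 and $R=3$. It therefore obeys (5), couples to the Higgs sector only at order $M_{Pl}^{-b}$, and leaves (12) intact.

## 4. Phenomenology

A symmetry that removes almost all nonrenormalizable Higgs operators must still permit Yukawa couplings. We use the matter content and the types of operators of Ref. [14]: a 20, three $15_i$, and six antifundamentals $\bar6_j$ and $\bar6'_j$, all odd under matter parity. These fields have no VEVs and do not affect Section 3. With $x_i=(2,1,0)$ we assign the following charges.

| | $20$ | $15_i$ | $\bar6_j$ | $\bar6'_j$ |
|---|---|---|---|---|
| $Z_b^R$ | 1 | $1-x_i$ | $-1$ | 1 |
| $Z_3$ | 1 | $2-x_i$ | 1 | 1 |

The Dynkin indices of the $6$, $15$, $20$ and $35$ are $1$, $4$, $6$ and $12$. The mixed anomaly of $Z_b^R$ with SU(6) is then

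$$\underbrace{18}_{\rm gauginos}\ \underbrace{-\,6}_{\Sigma}\ \underbrace{-\,1}_{H,\bar H}\ \underbrace{-\,3}_{20}\ \underbrace{-\,18}_{15_i}\ \underbrace{-\,\tfrac{15}2}_{\bar6_j}\ \underbrace{-\,\tfrac32}_{\bar6'_j}=-19 .\tag{15}$$

The $Z_3$ anomaly is $12+6+12+6=36$, and that of matter parity is $6+12+6=24$. For $n=7$, where $b=19$, all three cancel with no further fields and no Green-Schwarz term.

For other $n$ one can add pairs $6+\bar6$ that get mass from $A$ or from $B$. Each pair shifts (15) by $-1$, and shifts the $Z_3$ anomaly by $-1$ or $-2$ respectively, so both conditions can always be met. The mixed gravitational anomalies depend on the supersymmetry breaking sector, which we have not specified. They can be shifted in the same way by heavy pairs of singlets.

The R charges now act as Froggatt-Nielsen charges [15]. Set $M_{Pl}=1$ and take $A\sim B\sim U\sim\epsilon$. The extra matter becomes heavy through the allowed operators

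$$A^{x_i}\,20\,H\,15_i,\qquad A^{x_i}\,15_i\,\bar H\,\bar6'_j,\qquad A\,(\bar6_jH)(\bar6'_kH).\tag{16}$$

The first pairs the $\overline{10}$ of SU(5) in the 20 with a 10 that lies mostly in $15_3$. The second gives masses $U\epsilon^{x_i}$ to three pairs $5+\bar5$. The third gives masses $\epsilon^3$ to the six singlets. For $V<U$, the three light 10's lie mostly in $15_1$, $15_2$ and the 20, and the light $\bar5$'s lie mostly in $\bar6_j$.

Their Yukawa couplings come from

$$20\,\Sigma\,20,\qquad A^{x_i-1}\,20\,(\Sigma H)\,15_i,\qquad A^{x_i+x_k-2}\,15_i\,15_k\,H\,(\Sigma H),$$

$$20\,\bar H\,(\bar H\Sigma)\,\bar6_j,\qquad A^{x_i}B\,15_i\,(\bar H\Sigma)\,\bar6_j ,\tag{17}$$

with $i,k=1,2$. Each operator has $R=3$ and vanishing $Z_3$ charge. Mixing with the heavy states contributes at the same or higher order in $\epsilon$. Counting the 20 as the third family, with $x_3=0$, we obtain

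$$Y^u_{ik}\sim\epsilon^{x_i+x_k},\qquad Y^d_{ij}\sim Y^e_{ji}\sim\epsilon^{x_i+2}.\tag{18}$$

This is the familiar SU(5) pattern [15]: $m_u:m_c:m_t\sim\epsilon^4:\epsilon^2:1$, $m_d:m_s:m_b\sim\epsilon^2:\epsilon:1$, and $V_{us}\sim V_{cb}\sim\epsilon$. Only the top coupling is renormalizable, and $y_b\sim\epsilon^2$ points to small $\tan\beta$.

These hierarchies call for $\epsilon$ near $0.1$, where fourth or sixth order protection would be far too weak. Take $n=7$, $A\simeq B\simeq U\simeq0.1M_{Pl}$ and $y/\lambda\simeq0.1$. Then $V\simeq2\times10^{16}$ GeV, and (13) gives $|\mu|\simeq0.1\,|c|$ GeV. The physical $\mu$ term is left to supersymmetry breaking, which generates it in the standard way for pseudo-Goldstone doublets [7,16].

The R symmetry has one further consequence. The operator ${\rm Tr}(\Sigma W^\alpha W_\alpha)/M_{Pl}$, normally a leading uncertainty in coupling unification, has $R=4$ and is forbidden. By (5), the gauge kinetic function has no Planck suppressed correction below order $\epsilon^b$.

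Several questions are not settled by this matter sector. Equation (18) gives orders of magnitude only, and we have not fitted the differences between down quark and lepton masses. The neutrino masses are of order $\epsilon^3m_W^2/M_{Pl}$, which is too small, so an additional source is needed. Proton decay through the triplets in $\Sigma$ is present as in Ref. [1] and calls for heavy squarks. The domain walls of the discrete symmetry must be diluted by inflation, along with the monopoles.

## 5. Conclusions

The pseudo-Goldstone solution can be protected to any order $p=3n-2$ using one adjoint, one pair of fundamentals, three singlets and a hidden SU($n$). A single condensate fixes both stages of SU(6) breaking. The superpotential is the most general one allowed by a discrete symmetry free of gauge anomalies, and the vacuum is determined before supersymmetry is broken.

Compared with Refs. [1,2], the order of protection rises from four to an arbitrary value, and the input GUT scale and the light singlet are both removed. Compared with Ref. [8], one hidden group suffices for the Higgs sector, and the mixing terms are forbidden by a symmetry. At fixed $n$ the order is finite, unlike that of Ref. [7]. The remaining mass is nevertheless of instanton size, and no Fayet-Iliopoulos term, modulus or mass parameter is required. The Proposition shows that a weakly coupled renormalizable SU(6) Higgs sector of this type and of fixed size cannot do the same.
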